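\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}^{2}}
\newcommand{\MM}{\mathcal{M}^{2}}
\newcommand{\CC}{\mathcal{C}}

\title{Backward stochastic dynamics by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liang, Lyons and Qian that the backward equation
\[
dY_t=-f_0(t,Y_t,L(M)_t)\,dt-\sum_{i=1}^d f_i(t,Y_t)\,dB^i_t+dM_t,\qquad Y_T=\xi,
\]
has a unique solution on a general filtered probability space, for every horizon $T$. The only unknown is the value of the driver. One orthogonal decomposition and one geometric series show that the Picard map is a contraction on the whole of $[0,T]$. Existence and uniqueness follow together, without It\^o's formula and without pasting local solutions.
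\end{abstract}

\section{Introduction}

When a stochastic differential equation is solved forward from an initial value, its solution is automatically adapted. When the terminal value is prescribed instead, adaptedness is a constraint, and a martingale must be admitted as a second unknown. Linear equations of this kind go back to Bismut \cite{Bis}. Pardoux and Peng \cite{PP} solved the backward stochastic differential equation (BSDE)
\[
dY_t=-f(t,Y_t,Z_t)\,dt+Z_t\,dB_t,\qquad Y_T=\xi,
\]
for Lipschitz $f$ in a Brownian filtration. Liang, Lyons and Qian \cite{LLQ} replaced the density $Z$ by a prescribed functional $L(M)$ of the martingale, and were thereby able to pose the equation
\begin{equation}\label{bsde}
dY_t=-f_0(t,Y_t,L(M)_t)\,dt-\sum_{i=1}^d f_i(t,Y_t)\,dB^i_t+dM_t,\qquad Y_T=\xi,
\end{equation}
in an arbitrary filtration. Their main result, \cite[Theorem 4.1]{LLQ}, is that \eqref{bsde} has a unique solution for every $T$ if $L$ is Lipschitz, local in time and dependent only on increments. They prove it in three stages. A functional differential equation for $V=M-Y$ is solved on short intervals. Uniqueness is obtained by passing to a second equation with a modified functional. Finally the local solutions are shifted and pasted, and the pasted process is shown to be a martingale.

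Several authors have extended this theory. Cheridito and Nam \cite{CN} recast a much larger class of backward equations as fixed point problems for a random vector. Their global result for anticipating drivers is again obtained by pasting. The work closest to ours is that of Klimsiak and Rzymowski \cite{KR}. They showed that locality in time can be replaced by a Lipschitz bound on each terminal interval $[t,T]$, which is our condition \eqref{tail}, and they allow monotone drivers. Their estimates use It\^o's formula and the Burkholder--Davis--Gundy inequality, and their construction starts from \cite[Theorem 4.1]{LLQ}. In this article we give a direct proof of that theorem. The contribution is the proof, and no novelty is claimed for the statement.

The idea is to take as unknown the process $u_t=f_0(t,Y_t,L(M)_t)$. Once $u$ is given, $Y$ and $M$ are explicit, and \eqref{bsde} becomes a fixed point equation $u=\Phi(u)$ in $L^2(dt\otimes d\mathbf P)$. If $u$ is changed by $w$, the change in $Y_t$ is the projection of $\int_t^Tw_s\,ds$ onto $L^2(\F_t)$. The orthogonal remainder is the change in the increment over $[t,T]$ of the martingale part of $Y$. Both are therefore bounded by this one integral, which leads to
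\begin{equation}\label{idea}
\E\int_t^T|\Phi(u)_s-\Phi(u')_s|^2\,ds\le K^2\,\E\Big(\int_t^T|u_s-u'_s|\,ds\Big)^2 .
\end{equation}
Thus an $L^2$ norm in time is controlled by an $L^1$ norm in time. Any map satisfying \eqref{idea} for all $t$ is a contraction, however large $K$ and $T$ may be, once the norms over $[t,T]$ are given an exponential weight.

The ingredients have a history. Writing $Y$ and $M$ as conditional expectations of a single unknown is the idea of \cite{LLQ}. The absorption of the Brownian integral into the martingale appears in \cite{LLQ} and \cite{CN}. Orthogonality serves in place of It\^o's formula in the a priori estimates of El Karoui and Huang \cite{EH} and of Papapantoleon, Possama\"{\i} and Saplaouras \cite{PPS}. Exponentially weighted norms are due to Bielecki \cite{Bie} and are standard for BSDE; see El Karoui, Peng and Quenez \cite{EPQ}. There one weights the pair $(Y,Z)$ pointwise in time. Here we weight the tails of the driver, because a tail bound is what the hypotheses on $L$ provide. From outside we use only Doob's inequality, It\^o's isometry, Gronwall's lemma and Banach's fixed point theorem.

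Section \ref{sec2} fixes the setting and defines $\Phi$. In Section \ref{sec3} we identify solutions with fixed points, prove \eqref{idea}, and recover in passing the local theorem of \cite{LLQ}. The main theorem is proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

Fix $T>0$ and a filtered probability space $(\Omega,\F,\F_t,\mathbf P)$ satisfying the usual conditions and carrying a $d$-dimensional $(\F_t)$-Brownian motion $B$. We write $\|\cdot\|_2$ for the norm of $L^2(\mathbf P)$, and put
\[
\|X\|_{[a,b]}^2=\E\int_a^b|X_s|^2\,ds,\qquad
\|X\|_{\CC[a,b]}^2=\sum_j\E\sup_{a\le s\le b}|X^j_s|^2 .
\]
Let $\HH(\R^k)$ be the Hilbert space of progressively measurable $\R^k$-valued processes with $\|X\|_{[0,T]}<\infty$, identified when they agree $dt\otimes d\mathbf P$-a.e. We abbreviate $\HH=\HH(\R^{d'})$. Let $\MM$ be the space of c\`adl\`ag square-integrable $\R^{d'}$-valued martingales on $[0,T]$. For $M\in\MM$ and $a\le b$, Doob's inequality gives
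\begin{equation}\label{doob}
\|M-M_a\|_{\CC[a,b]}\le2\|M_b-M_a\|_2 .
\end{equation}

The following assumptions hold throughout.
\begin{enumerate}
\item[(1)] The $\R^{d'}$-valued functions $f_0$ on $[0,T]\times\R^{d'}\times\R^m$ and $f_1,\dots,f_d$ on $[0,T]\times\R^{d'}$ are Borel, $f_0(\cdot,0,0)$ and $f_i(\cdot,0)$ are bounded, and for some $C_2>0$,
\begin{align*}
|f_0(t,y,z)-f_0(t,y',z')|&\le C_2(|y-y'|+|z-z'|),\\
|f_i(t,y)-f_i(t,y')|&\le C_2|y-y'| .
\end{align*}
\item[(2)] The terminal value $\xi$ belongs to $L^2(\Omega,\F_T,\mathbf P;\R^{d'})$.
\item[(3)] $L$ maps $\MM$ into $\HH(\R^m)$.
\end{enumerate}
In \cite{LLQ}, $L$ may alternatively take values in the continuous adapted processes of finite $\CC[0,T]$-norm. We call this the \emph{$\CC$-valued case}. It is included in (3), because
\begin{equation}\label{embed}
\|X\|_{[a,b]}\le\sqrt T\,\|X\|_{\CC[a,b]} .
\end{equation}

A \emph{solution} of \eqref{bsde} is a pair $(Y,M)$, with $Y$ c\`adl\`ag and adapted and $M\in\MM$, such that for $0\le t\le T$,
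\begin{equation}\label{int}
Y_t=\xi+\int_t^Tf_0(s,Y_s,L(M)_s)\,ds+\sum_{i=1}^d\int_t^Tf_i(s,Y_s)\,dB^i_s+M_t-M_T .
\end{equation}
Such a $Y$ is a special semimartingale whose finite variation part is continuous. We call the solution \emph{unique} if $Y$ and $M-M_0$ are unique, so that $M$ is determined up to an $\F_0$-measurable random variable.

As in \cite{LLQ}, the definition asks no integrability of $Y$. The following routine lemma, which is used tacitly there, shows that square integrability is automatic. It is not needed for existence, or for uniqueness among square-integrable $Y$.

\begin{lemma}\label{lem:int}
Every solution satisfies $\sup_t\|Y_t\|_2<\infty$.
\end{lemma}

\begin{proof}
Each integrand in \eqref{int} is bounded by $g+C_2|Y|$, where
\[
g=|f_0(\cdot,0,0)|+\sum_i|f_i(\cdot,0)|+C_2|L(M)|\in\HH(\R).
\]
Let $A=\{|Y_0|\le k\}$, $\sigma=\inf\{t:|Y_t|>r\}$ with $\inf\emptyset=\infty$, and $\varphi(t)=\E(1_{A\cap\{t<\sigma\}}|Y_t|^2)\le r^2$. Read the equation forward from time $0$, stopped at $\sigma$. The Cauchy--Schwarz inequality and It\^o's isometry give
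\[
\varphi(t)\le4k^2+4\|M_T-M_0\|_2^2+8(T+d)\Big(\|g\|_{[0,T]}^2+C_2^2\int_0^t\varphi(s)\,ds\Big).
\]
Applying Gronwall's lemma and letting $r\to\infty$, we get $\sup_t\|1_AY_t\|_2<\infty$. So the stochastic integrals are true martingales after multiplication by $1_A$. Multiplying \eqref{int} by $1_A$ and conditioning on $\F_t$ then yields
\[
\|1_AY_t\|_2\le\|\xi\|_2+\sqrt T\,\|g\|_{[0,T]}+C_2\int_t^T\|1_AY_s\|_2\,ds .
\]
Now Gronwall's lemma gives a bound independent of $k$ and $t$. Let $k\to\infty$.
\end{proof}

We now define the Picard map. For $u\in\HH$, set
\begin{align*}
N(u)_t&=\E\Big(\xi+\int_0^Tu_s\,ds\,\Big|\,\F_t\Big),&
Y(u)_t&=N(u)_t-\int_0^tu_s\,ds,\\
M(u)_t&=N(u)_t+\sum_{i=1}^d\int_0^tf_i(s,Y(u)_s)\,dB^i_s,&
\Phi(u)_t&=f_0\big(t,Y(u)_t,L(M(u))_t\big),
\end{align*}
taking the c\`adl\`ag version of $N(u)$. By (1)--(3), in turn, $N(u)\in\MM$, $Y(u)\in\HH$, $M(u)\in\MM$ and $\Phi(u)\in\HH$. The definitions give
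\begin{equation}\label{split}
\xi+\int_t^Tu_s\,ds=Y(u)_t+\big(N(u)_T-N(u)_t\big),
\end{equation}
or equivalently
\begin{equation}\label{lin}
Y(u)_t=\xi+\int_t^Tu_s\,ds+\sum_{i=1}^d\int_t^Tf_i(s,Y(u)_s)\,dB^i_s+M(u)_t-M(u)_T .
\end{equation}

\section{Local solutions and uniqueness}\label{sec3}

The functional $L$ will enter through a single inequality. Given $\Lambda\ge0$, we say that $L$ satisfies the \emph{tail condition at time $t$} if, for all $M,M'\in\MM$,
\begin{equation}\label{tail}
\|L(M)-L(M')\|_{[t,T]}\le\Lambda\,\|(M-M')_T-(M-M')_t\|_2 .
\end{equation}

\begin{lemma}\label{lem:fix}
Suppose that \eqref{tail} holds at time $0$. If $\Phi$ has exactly one fixed point $u$ in $\HH$, then $(Y(u),M(u))$ is the unique solution of \eqref{bsde}.
\end{lemma}

\begin{proof}
When $u=\Phi(u)$, the identity \eqref{lin} is \eqref{int}, so $(Y(u),M(u))$ is a solution.

Let $(Y,M)$ be any solution, and put $v=f_0(\cdot,Y,L(M))$. By Lemma \ref{lem:int}, $v\in\HH$ and the stochastic integrals in \eqref{int} are martingales. Conditioning \eqref{int} on $\F_t$ gives $Y=Y(v)$. Comparing \eqref{int} with \eqref{lin} for $v$ then shows that $M-M(v)$ is constant in time. Hence $L(M)=L(M(v))$ by \eqref{tail}, so that $v=\Phi(v)$ and $v=u$.
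\end{proof}

The next lemma is the estimate \eqref{idea}.

\begin{lemma}\label{lem:est}
Suppose that \eqref{tail} holds at time $t$, and let $K=C_2\big[\sqrt T+\Lambda(1+C_2\sqrt{dT})\big]$. Then for all $u,u'\in\HH$,
\[
\|\Phi(u)-\Phi(u')\|_{[t,T]}\le K\,\Big\|\int_t^T|u_s-u'_s|\,ds\Big\|_2 .
\]
\end{lemma}

\begin{proof}
Write $w=u-u'$, $\rho=\|\int_t^T|w_s|\,ds\|_2$ and $\delta Y=Y(u)-Y(u')$, and define $\delta N$, $\delta M$ in the same way. For $t\le s\le T$, \eqref{split} gives
\[
\int_s^Tw_r\,dr=\delta Y_s+(\delta N_T-\delta N_s).
\]
The first term on the right is $\F_s$-measurable and the second is a martingale increment. They are orthogonal in $L^2(\mathbf P)$, so each has norm at most $\rho$. Hence $\|\delta Y\|_{[t,T]}\le\sqrt T\rho$, and by It\^o's isometry
\[
\|\delta M_T-\delta M_t\|_2\le\rho+C_2\sqrt d\,\|\delta Y\|_{[t,T]}\le(1+C_2\sqrt{dT})\rho .
\]
By (1) and \eqref{tail},
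\[
\|\Phi(u)-\Phi(u')\|_{[t,T]}\le C_2\big(\|\delta Y\|_{[t,T]}+\Lambda\|\delta M_T-\delta M_t\|_2\big)\le K\rho .\qedhere
\]
\end{proof}

The case $t=0$ already gives the local result \cite[Theorem 3.3]{LLQ}, on an interval at least as long as the one found there. We take the initial time to be $0$, which is only a choice of origin. This result is not used in Section \ref{sec4}.

\begin{theorem}\label{thm:local}
Suppose that $L(M)=L(M-M_0)$ and $\|L(M)-L(M')\|_{[0,T]}\le C_1\|M-M'\|_{\CC[0,T]}$ for all $M,M'\in\MM$. If $T\le1$ and $C_2\sqrt T\,(4C_1+6+12\sqrt d)\le1$, then \eqref{bsde} has a unique solution.
\end{theorem}

\begin{proof}
By \eqref{doob}, condition \eqref{tail} holds at time $0$ with $\Lambda=2C_1$. By Lemma \ref{lem:est} and the Cauchy--Schwarz inequality, $\Phi$ is Lipschitz on $\HH$ with constant $K\sqrt T$. As $C_2\sqrt{dT}\le1/12$, this is at most $C_2\sqrt T(1+3C_1)\le3/4$. Apply Banach's theorem and Lemma \ref{lem:fix}.
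\end{proof}

Since $T\le1$, \eqref{embed} shows that the $\CC$-valued case is covered with the same $C_1$.

\section{Global solutions}\label{sec4}

We recall the hypotheses of \cite{LLQ}. For a square-integrable martingale $N$ on $[a,b]\subset[0,T]$, let $L_{[a,b]}(N)$ be the restriction to $[a,b]$ of $L(\hat N)$, where $\hat N_s=\E(N_b|\F_s)$ for $0\le s\le T$. The following are required for all rationals $0\le a<b\le T$.
\begin{enumerate}
\item[(a)] (\emph{Local-in-time property.}) For $M\in\MM$, $L(M)=L_{[a,b]}(M|_{[a,b]})$ on $(a,b)$.
\item[(b)] (\emph{Differential property.}) For each square-integrable martingale $N$ on $[a,b]$, $L_{[a,b]}(N-N_a)=L_{[a,b]}(N)$ on $(a,b)$.
\item[(c)] (\emph{Lipschitz continuity.}) For $M,M'\in\MM$, with $C_1$ independent of $a$ and $b$,
\[
\|L(M)-L(M')\|_{[a,b]}\le C_1\|M-M'\|_{\CC[a,b]} .
\]
In the $\CC$-valued case the norm on the left is replaced by $\|\cdot\|_{\CC[a,b]}$.
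\end{enumerate}
The basic example is the density of $M$ with respect to $B$ in its Kunita--Watanabe decomposition. Condition (c) of \cite{LLQ} also contains a bound on $L(M)$ itself, which we shall not need.

\begin{theorem}[Liang, Lyons and Qian]\label{thm:main}
Let $T>0$ be arbitrary and let $L$ satisfy \textup{(a)}, \textup{(b)} and \textup{(c)}. Then \eqref{bsde} has a solution $(Y,M)$ on $[0,T]$, with $Y$ a special semimartingale and $M$ a square-integrable martingale. The process $Y$ is unique, and $M$ is unique up to an $\F_0$-measurable random variable.
\end{theorem}

\begin{proof}
\emph{The tail condition holds at every $t\in[0,T)$.} By \eqref{embed}, after enlarging $C_1$ we may assume the displayed form of (c) in both cases. Take rationals $t\le a<b\le T$. For $M\in\MM$, the martingale $M_{\cdot\wedge b}-M_{\cdot\wedge a}$ restricts to $M-M_a$ on $[a,b]$. So (a) and (b) give $L(M)=L(M_{\cdot\wedge b}-M_{\cdot\wedge a})$ on $(a,b)$. With $D=M-M'$, it follows from (c), \eqref{doob} and the orthogonality of increments that
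\[
\|L(M)-L(M')\|_{[a,b]}\le C_1\|D-D_a\|_{\CC[a,b]}\le2C_1\|D_b-D_a\|_2\le2C_1\|D_T-D_t\|_2 .
\]
Letting $a\downarrow t$ and $b\uparrow T$ yields \eqref{tail} with $\Lambda=2C_1$.

\emph{The map $\Phi$ is a contraction.} With $K$ as in Lemma \ref{lem:est}, put $h=(4K)^{-2}$ and
\[
\|w\|_*=\sup_{0\le t<T}2^{t/h}\|w\|_{[t,T]} .
\]
This is a complete norm on $\HH$, since $\|w\|_{[0,T]}\le\|w\|_*\le2^{T/h}\|w\|_{[0,T]}$. Cut $[t,T]$ at the points $t+kh$, use the triangle inequality, and apply the Cauchy--Schwarz inequality on each piece. Summing over those $k\ge0$ with $t+kh<T$, we get
\[
\Big\|\int_t^T|w_s|\,ds\Big\|_2\le\sqrt h\sum_k\|w\|_{[t+kh,T]}
\le\sqrt h\sum_k2^{-t/h-k}\|w\|_*\le2\sqrt h\;2^{-t/h}\|w\|_* .
\]
Take $w=u-u'$ and insert this in Lemma \ref{lem:est}. Multiplying by $2^{t/h}$ and taking the supremum over $t$ gives
\[
\|\Phi(u)-\Phi(u')\|_*\le2K\sqrt h\,\|u-u'\|_*=\tfrac12\|u-u'\|_* .
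\]
So $\Phi$ has exactly one fixed point, and Lemma \ref{lem:fix} completes the proof.
\end{proof}

We close with three comments.

First, if $u$ is the fixed point, then
\[
V=M(u)-Y(u)=\int_0^\cdot u_s\,ds+\sum_{i=1}^d\int_0^\cdot f_i(s,Y(u)_s)\,dB^i_s
\]
satisfies $M(u)_t=\E(\xi+V_T|\F_t)$. It is therefore a solution of the functional differential equation by which \eqref{bsde} is studied in \cite{LLQ}.

Second, (a)--(c) were used only to verify \eqref{tail}. The same proof gives a unique global solution whenever \eqref{tail} holds for all $t$ with one constant $\Lambda$, which is the hypothesis on $L$ made in \cite{KR}. Consider for instance the nonlocal functional
\[
L_c(M)_s=\E\big(|M^c_T-M^c_s|^2\,\big|\,\F_s\big)^{1/2},
\]
where $M^c$ is the continuous martingale part of $M$. It is treated in \cite[Corollary 3.4]{LLQ} for small $T$ only. For $s\ge t$ and $D=M-M'$, the conditional Minkowski inequality gives
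\[
\|L_c(M)_s-L_c(M')_s\|_2\le\|D^c_T-D^c_s\|_2\le\|D_T-D_t\|_2 .
\]
Hence \eqref{tail} holds with $\Lambda=\sqrt T$, and the solution exists for every $T$, in agreement with \cite{KR}.

Third, the coefficients may be random. No line of the proofs changes if $f_0$ and the $f_i$ are progressively measurable, satisfy the Lipschitz bounds in (1), and have $f_0(\cdot,0,0)$ and $f_i(\cdot,0)$ in $\HH$.

\end{document}
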